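\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ct}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Finite groups and the motive of quaternionic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masdeu and Seveso obtained Chow motives for modular forms of any weight on an
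indefinite quaternion algebra as kernels of Laplace and Dirac operators. We give a
short proof that these kernels exist and have the expected realizations. Up to an
isomorphism of its target, each operator comes from the group algebra of a finite
group, and so does a projector onto its kernel.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In \cite{Sc} Scholl cuts the motive of elliptic modular forms out of a Kuga--Sato
variety by an idempotent in the group algebra of a finite group. For an indefinite
quaternion algebra $B$ over $\Q$ it is customary to proceed differently, following
Jordan and Livn\'e \cite{JL}. Let $A$ be the universal abelian surface over a Shimura
curve attached to $B$, let $V=h^1(A)$, and let $X_-$ be the summand of the symmetric
square $\vee^2V=h^2(A)$ on which $B$ acts by the reduced norm. The cup product gives
a Laplace operator
\[
\Delta^n_-:\Sym^n(X_-)\to\Sym^{n-2}(X_-)(-2),\qquad n\ge2,
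\]
whose kernel $M_{2n}$ accounts for the forms of weight $2n+2$. It was studied by
Besser \cite{Be}, and as a Chow motive by Wortmann and by Iovita and Spiess (see
\cite[\S10]{IS}). Masdeu and Seveso \cite{MS2} reached the odd weights by means of a
Dirac operator
\[
\partial^n_-:\Sym^n(X_-)\otimes V\to\Sym^{n-1}(X_-)\otimes V^\vee(-2),\qquad n\ge1,
\]
with kernel $M_{2n+1}$. Their main theorem says that all these kernels exist and
that
\[
R(M_k)=\cL_k[-k].
\]
Here $R$ is the Hodge realization, and $\cL_k$ is a variation of Hodge structures
whose cohomology gives the modular forms of weight $k+2$, once for $k$ even and twice
for $k$ odd. Existence is the difficult point, because in a pseudo-abelian category
only idempotents are guaranteed a kernel.

Our purpose is to give a simpler proof of this theorem (Theorem \ref{main} and
Corollary \ref{betti}), by going back to finite groups. The last step in the
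definition of $\partial^n_-$ is the Poincar\'e isomorphism
$\vee^3V\simeq V^\vee(-2)$, which has no effect on the kernel. Once it is omitted,
both operators take the form
\[
T^H\hookrightarrow T\twoheadrightarrow T^{H'},
\]
where $H$ and $H'$ are subgroups of a finite group acting on $T=V^{\otimes k}$. Such
a morphism always has a kernel, cut out by a universal polynomial in the averaging
idempotents of $H$ and $H'$ (Lemma \ref{key}). Realization functors preserve this
projector, so what is left is a computation in a four-dimensional vector space.

The argument applies in any $\Q$-linear rigid pseudo-abelian tensor category. In
\cite{MS2} the kernels are obtained by proving that the Laplace operators have
sections, under a positivity assumption, and that the Dirac operators are their
square roots. We need neither fact, and no positivity (Theorem \ref{kernels}). Since
the two facts are of interest in themselves, we also prove them in the generality of
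\cite[Theorems 4.3, 4.4 and 5.3]{MS2}; the second one reduces to the Leibniz rule.

Let us indicate the relation with other work. Ancona \cite{An} lifts the variations
attached to all representations of a PEL group to Chow motives, which also yields
motives with the above realizations (see \cite{Mo} for related decompositions). He
uses an algebra of correspondences generated by permutations, endomorphisms and a
polarization, and determines it by invariant theory and O'Sullivan's theorem on
symmetrically distinguished cycles. Our projectors lie in his algebra. But the
relations we need already hold in a group algebra, so nothing has to be lifted from
cohomology. Lemma \ref{key} is an elementary instance of the semisimplicity that
underlies Schur functors in tensor categories \cite[\S1]{De3}; our contribution is
the observation that it applies to these operators. The operators and the objects
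$M_k$ themselves are those of \cite{MS2}. From geometry we use the basic properties
of $h^1$ of an abelian scheme, the complex uniformization of Shimura curves and the
Eichler--Shimura isomorphism, all recalled in \S\ref{S real}.

In \S\ref{S poincare} we give a direct proof of the Poincar\'e isomorphism of
\cite{MS1}. The kernels are constructed in \S\ref{S kernels}. Square roots and
sections are treated in \S\ref{S roots}, which is not used afterwards. In
\S\ref{S quat} we bring in the action of $B$, and in \S\ref{S real} we compute the
realizations.

\medskip
We fix a $\Q$-linear rigid pseudo-abelian $ACU$ (that is, symmetric) tensor category
$\mathcal C$ with unit $\mathbb I$, and write $r_Y\in\End(\mathbb I)$ for the rank of
an object $Y$. If a finite group $H$ acts on an object $T$, we set
$e_H:=|H|^{-1}\sum_{h\in H}h$ and $T^H:=e_HT$. An object $V$ will always come with a
sign $\eps$, equal to $-1$ in the \emph{alternating} case and to $1$ in the
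\emph{symmetric} case. We let $\Sg_k$ act on $V^{\otimes k}$ with each transposition
acting as $\eps$ times the exchange of the two factors. Thus
$A_k:=(V^{\otimes k})^{\Sg_k}$ is $\wedge^kV$ or $\vee^kV$ respectively. The product
$A_j\otimes A_m\to A_{j+m}$ is the inclusion in $V^{\otimes(j+m)}$ followed by the
projection. Multilinear formulas in variables are shorthand for equalities of
morphisms, a change in the order of the variables standing for the commutativity
constraint. For instance, $xy=\eps^{jm}yx$ for $x\in A_j$ and $y\in A_m$.

\section{Poincar\'e duality by partial traces}\label{S poincare}

We identify $A_m^\vee$ with the $m$-th power of $V^\vee$, pairing factor by factor.
For $\omega\in A_m^\vee$ and $z\in A_j$, let $\omega\ct z\in A_{j-m}$ be the
contraction of $\omega$ with the first $m$ factors of $z$, so that
$(\omega\omega')\ct z=\omega'\ct(\omega\ct z)$. Fix $g\ge m\ge0$, set $L:=A_g$, and
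consider
\[
D:A_{g-m}\to A_m^\vee\otimes L,\quad x\mapsto(y\mapsto xy),\qquad\qquad
C:A_m^\vee\otimes L\to A_{g-m},\quad\omega\otimes\ell\mapsto\omega\ct\ell .
\]
The following result is due to Masdeu and Seveso \cite{MS1}. Our proof refines the
computation of the rank of $A_g$, for which see \cite[\S7]{De2}.

\begin{lemma}\label{poincare}
If $L$ is invertible, then $r_{A_m}$ is a unit, $C$ and $D$ are isomorphisms, and
$C\circ D=\eps^{m(g-m)}r_{A_m}^{-1}$.
\end{lemma}

\begin{proof}
Write $e_j:=e_{\Sg_j}$ and $s:=(j-1,j)$. Then $je_j=e_{j-1}(1+(j-1)s)e_{j-1}$. The
partial traces of $1$ and $s$ over the last factor of $V^{\otimes j}$ are $r_V$ and
$\eps$, so that of $e_j$ is $j^{-1}(r_V+\eps(j-1))e_{j-1}$. By iteration, the partial
trace of $e_g$ over the last $m$ factors is $c\,e_{g-m}$ for some
$c\in\End(\mathbb I)$. Taking the full trace gives $r_L=c\,r_{A_{g-m}}$. Since $r_L$
is a unit, so is $c$.

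The composite $C\circ D$ differs from this partial trace only in that the first $m$
factors of the product $xy\in A_g$ are contracted, instead of the last $m$. Hence
$C\circ D=\eps^{m(g-m)}c$, so $D$ is a split monomorphism and $C$ a split
epimorphism. But, up to $L^\vee\otimes L\simeq\mathbb I$, the morphism $C$ is
$D\otimes1_L$ for the object $V^\vee$. So it is also a split monomorphism, and both
are isomorphisms. This gives $r_{A_{g-m}}=r_{A_m}r_L$, whence $c\,r_{A_m}=1$.
\end{proof}

\section{Kernels of Dirac and Laplace operators}\label{S kernels}

\begin{lemma}\label{key}
Let $H$ and $H'$ be subgroups of a finite group $G$. There is an idempotent
$p=p(H,H')\in\Q[G]$, fixed by the anti-involution $\gamma\mapsto\gamma^{-1}$, such
that for every object $T$ with an action of $G$
\[
pT=\ker\bigl(T^H\hookrightarrow T\twoheadrightarrow T^{H'}\bigr).
\]
\end{lemma}

\begin{proof}
Give $\Q[G]$ the scalar product for which $G$ is an orthonormal basis. Acting by left
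multiplication, $1-e_H$ and $e_{H'}$ are orthogonal projections. Their sum
\[
u:=1-e_H+e_{H'}
\]
is self-adjoint, so its minimal polynomial is squarefree. Hence there is $P\in\Q[t]$
with $P(0)=1$ and $uP(u)=0$. Set $p:=P(u)$. Like $u$, it is fixed by the
anti-involution, and it is idempotent because $1-p$ is a multiple of $u$. From
\[
0=\langle up,p\rangle=\|(1-e_H)p\|^2+\|e_{H'}p\|^2
\]
we get $e_Hp=p$ and $e_{H'}p=0$. Conversely, if a morphism $x:Y\to T$ satisfies
$e_Hx=x$ and $e_{H'}x=0$, then $ux=0$ and therefore $px=x$.
\end{proof}

We now recall the operators of \cite{MS2}. Let $g=2i\ge2$, $L:=A_g$, $X:=A_i$ and
$\nu:=\eps^i$. Write $\Sigma^nX$ for the symmetric power $\Sym^n(X)$ if $\nu=1$, and
for the alternating power $\Alt^n(X)$ if $\nu=-1$. A pairing $\psi:X\otimes Y\to Z$
induces
\[
\partial^n_\psi:\Sigma^nX\otimes Y\hookrightarrow\Sigma^{n-1}X\otimes X\otimes Y
\xrightarrow{1\otimes\psi}\Sigma^{n-1}X\otimes Z,\qquad n\ge1.
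\]
Let $d^n$ be the operator induced by the product $X\otimes A_{i-1}\to A_{g-1}$. The
\emph{Dirac operator} is
\[
\partial^n_{i-1}:=(1\otimes D)\circ d^n:\Sigma^nX\otimes A_{i-1}\to
\Sigma^{n-1}X\otimes V^\vee\otimes L .
\]
The \emph{Laplace operator} multiplies the last two factors:
\[
\Delta^n:\Sigma^nX\hookrightarrow\Sigma^{n-2}X\otimes X\otimes X\to
\Sigma^{n-2}X\otimes L,\qquad n\ge2.
\]

\begin{theorem}\label{kernels}
For every $V$, the kernels of $\Delta^n$ and $d^n$ exist and are direct summands. If
$L$ is invertible, then $\ker(d^n)$ is also the kernel of $\partial^n_{i-1}$.
\end{theorem}

\begin{proof}
In our action of $\Sg_{ni}$, the exchange of two blocks of $i$ factors carries the
sign $\eps^{i^2}=\nu$. Hence $\Sigma^nX=(V^{\otimes ni})^{\Sg_i\wr\Sg_n}$. So
$\Delta^n$ and $d^n$ are the morphisms of Lemma \ref{key} for the pairs
\[
\bigl(\Sg_i\wr\Sg_n,\ (\Sg_i\wr\Sg_{n-2})\times\Sg_g\bigr)\quad\text{and}\quad
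\bigl((\Sg_i\wr\Sg_n)\times\Sg_{i-1},\ (\Sg_i\wr\Sg_{n-1})\times\Sg_{g-1}\bigr)
\]
of subgroups of $\Sg_{ni}$ and $\Sg_{ni+i-1}$ respectively. The last assertion
follows from Lemma \ref{poincare}.
\end{proof}

\section{Square roots and sections for the alternating and symmetric algebras}
\label{S roots}

This section is not needed for the motives of modular forms. We keep the above
notation and assume that $L$ is invertible. For $m\in\{1,i-1\}$, let $\partial^n_m$
and $\overline\partial{}^n_m$ be the operators induced by the pairings
\begin{align*}
\psi_m&:X\otimes A_m\to A_{i+m}\xrightarrow{D}A_{i-m}^\vee\otimes L,\\
\overline\psi_m&:X\otimes A_m^\vee\xrightarrow{D\otimes1}X^\vee\otimes L\otimes
A_m^\vee\to A_{i+m}^\vee\otimes L\xrightarrow{C}A_{i-m},
\end{align*}
where the unlabelled arrows are products. These are the four Dirac operators of
\cite[\S\S4--5]{MS2}.

\begin{theorem}\label{roots}
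Let $n\ge2$ and $\kappa:=(r_Vr_X)^{-1}$. With the factor $L$ written last in the
targets, the following hold.
\begin{itemize}
\item[(1)] $(\overline\partial{}^{n-1}_{i-1}\otimes1_L)\circ\partial^n_1
=\eps\nu\kappa\cdot\Delta^n\otimes1_V$.
\item[(2)] $\partial^{n-1}_{i-1}\circ\overline\partial{}^n_1
=\eps\kappa\cdot\Delta^n\otimes1_{V^\vee}$.
\item[(3)] Suppose that $\nu r_X$ is a positive element of an ordered field
$F\subset\End(\mathbb I)$. Then $\Delta^n$, $\partial^{n-1}_{i-1}$ and
$\overline\partial{}^{n-1}_{i-1}$ have sections, and hence kernels.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{poincare} gives
$\overline\psi_m(x,\omega)=\omega\ct CD(x)=\nu r_X^{-1}\,\omega\ct x$. Applied to
$D\circ C$, it also gives
\begin{equation}\label{DC}
(\omega\ct\ell)\,a=\eps^m r_{A_m}^{-1}\langle\omega,a\rangle\,\ell
\qquad(\omega\in A_m^\vee,\ a\in A_m,\ \ell\in L,\ 0\le m\le g).
\end{equation}

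(1--2) Only the last two factors $x\otimes y$ of $\Sigma^nX$ are involved, so we may
take $n=2$. The product $xy$ is an average over shuffles, half of which begin with a
factor of $x$ and half with a factor of $y$. This is the Leibniz rule
$2\,\lambda\ct(xy)=y(\lambda\ct x)+\nu\,x(\lambda\ct y)$, for $\lambda\in V^\vee$. On
$\Sigma^2X$ the two terms agree, so
\[
\lambda\ct(xy)=y(\lambda\ct x)=\nu\,x(\lambda\ct y).
\]
Let $v\in V$. By \eqref{DC} with $m=1$, we have on $\Sigma^2X$
\begin{equation}\label{clifford}
y(\lambda\ct x)v=\nu\,x(\lambda\ct y)v=\eps r_V^{-1}\langle\lambda,v\rangle\,xy .
\end{equation}
The left side of (2), applied to $x\otimes y\otimes\lambda$ and paired with $v$, is
$\nu r_X^{-1}x(\lambda\ct y)v$. For (1), write $D(yv)=\omega\otimes\ell$. The left
side, applied to $x\otimes y\otimes v$ and paired with $\lambda$, is $\nu r_X^{-1}$
times
\[
\langle\lambda,\omega\ct x\rangle\,\ell
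=\eps^{i-1}\langle\omega,\lambda\ct x\rangle\,\ell
=\eps^{i-1}yv(\lambda\ct x)=y(\lambda\ct x)v .
\]
Thus both statements follow from \eqref{clifford}.

(3) By the first two parts it suffices to treat $\Delta^n$. We use the classical
commutation rule between a Laplacian and its quadratic form, as does
\cite[\S3]{MS2}. Since $X\simeq X^\vee\otimes L$ and $r_X$ is a unit, $r_L=1$. The
commutativity constraint of $L\otimes L$ is a scalar with partial trace $1$, so it is
the identity. Write $\ell\mapsto\ell'\otimes\ell''$ for $\nu r_X$ times the inclusion
$L\hookrightarrow\Sigma^2X\subset X\otimes X$. Then $\ell'\ell''=\nu r_X\ell$, and
\eqref{DC} with $m=i$ says that $\ell'\otimes\ell''x=x\otimes\ell$.

Let $Q_n:\Sigma^nX\otimes L\to\Sigma^{n+2}X$ be multiplication by
$\ell'\otimes\ell''$ in the algebra $\Sigma^\bullet X$. The operator
$\delta_n:=\binom n2\Delta^n$ is the sum of the contractions of all pairs of factors.
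In $\delta_{n+2}Q_n$, the pair of new factors contributes $\nu r_X$, each of the $2n$
mixed pairs contributes $1$, and the pairs of old factors contribute
$Q_{n-2}\delta_n$ (to be read as $0$ if $n<2$). Hence
\[
\delta_{n+2}Q_n=(\nu r_X+2n+Q_{n-2}\delta_n)\otimes1_L,\qquad n\ge0.
\]
We claim that $t+\delta_{n+2}Q_n$ is invertible for every $t\ge0$ in $F$. The scalar
$t':=t+\nu r_X+2n$ is positive, which settles $n<2$. For $n\ge2$, the morphism
$t'+\delta_nQ_{n-2}$ has an inverse $w$ by induction, and then $t'+Q_{n-2}\delta_n$
has the inverse $(1-Q_{n-2}w\delta_n)/t'$. This proves the claim. The case $t=0$
gives a section of $\Delta^{n+2}$.
\end{proof}

\begin{remark}
In the notation of \cite{MS2} one has $\eps\nu\kappa=\rho^i/2$. When $\nu=-1$, the
constant in the second identity is therefore $-\rho^i/2$. This is the sign used in
the proof of Theorem 4.3 there, although it is missing from the displayed statement.
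\end{remark}

\section{Quaternionic objects and functoriality}\label{S quat}

Let $B$ be a quaternion algebra over $\Q$, with main involution $b\mapsto\bar b$ and
reduced norm $\Nr$. By a \emph{quaternionic object} we mean an object $V$, with its
sign $\eps$, together with a unital homomorphism $\theta:B\to\End(V)$. Its dual is
$V^\vee$ with the action $b\mapsto\theta(\bar b)^\vee$. The crossed product
$\Lambda_k:=B^{\otimes k}\rtimes\Sg_k$ acts on $V^{\otimes k}$. From now on $i=2$ and
$g=4$.

Choose a standard basis $1,\mathbf i,\mathbf j,\mathbf{ij}$ of $B$. As $b$ runs
through it, the elements $\pm b/\sqrt{\Nr(b)}$ of $B\otimes\overline\Q$ have norm $1$
and form a quaternion group $Q$ of order $8$. Among the elements
$(q_1\otimes\dots\otimes q_k)\sigma$ of $\Lambda_k\otimes\overline\Q$, with
$q_j\in Q$ and $\sigma\in\Sg_k$, those that lie in $\Lambda_k$ form a finite group
$G_k$. It acts on $V^{\otimes k}$ and contains $\Sg_k$. Moreover $G_2$ contains the
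group
\[
N:=\{q\otimes q:q\in Q\}
=\{\Nr(b)^{-1}\,b\otimes b:b=1,\mathbf i,\mathbf j,\mathbf{ij}\}.
\]

Suppose that $B\otimes F=\End(W)$ for a field $F$. Then $e_N$ is the projection of
$W\otimes W$ onto $\wedge^2W$ along $\Sym^2W$. Indeed, we may assume $F$
algebraically closed. As $W$ is irreducible under $Q$, the space $(W\otimes W)^Q$ is
at most a line, and it contains $\wedge^2W$. Thus $e_N$ is the idempotent $e_-$ of
\cite[\S6.1]{MS2}, which cuts out the summand $X_-$ of $A_2$ where $B$ acts by the
reduced norm. In other words,
\[
X_-=(V\otimes V)^{H_2},\qquad H_2:=N\times\Sg_2 .
\]

For $k=2n$ or $2n+1$, let $H_k:=H_2\wr\Sg_n\subset G_k$ act on the first $2n$
factors. For $k\ge3$, put $m=4$ if $k$ is even and $m=3$ if $k$ is odd, and let
$H'_k:=H_{k-m}\times\Sg_m$, with $\Sg_m$ permuting the last $m$ factors. The morphism
$f_k$ of Lemma \ref{key} for the pair $(H_k,H'_k)$ is
\[
f_{2n}:\Sym^n(X_-)\to\Sym^{n-2}(X_-)\otimes A_4,\qquad
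f_{2n+1}:\Sym^n(X_-)\otimes V\to\Sym^{n-1}(X_-)\otimes A_3 .
\]
These are $\Delta^n$ and $d^n$ with the product restricted to $X_-$. So the
quaternionic Laplace and Dirac operators of \cite{MS2} are $\Delta^n_-=f_{2n}$ and
$\partial^n_-=(1\otimes D)\circ f_{2n+1}$.

\begin{definition}
Define $p_k\in\Q[G_k]$ by $p_1:=1$, $p_2:=e_{H_2}$ and $p_k:=p(H_k,H'_k)$ for
$k\ge3$. For a quaternionic object $V$, set $M_k(V):=p_kV^{\otimes k}$.
\end{definition}

\begin{proposition}\label{functorial}
Let $V$ be a quaternionic object.
\begin{itemize}
\item[(1)] $M_k(V)=\ker(f_k)$ for $k\ge3$. Thus $M_{2n}(V)=\ker(\Delta^n_-)$ for
$n\ge2$ and, if $A_4$ is invertible, $M_{2n+1}(V)=\ker(\partial^n_-)$ for $n\ge1$.
\item[(2)] $\Phi(M_k(V))=M_k(\Phi(V))$ for every $\Q$-linear $ACU$ tensor functor
$\Phi$.
\item[(3)] $M_k(V^\vee)=M_k(V)^\vee$.
\item[(4)] In the category of graded objects with the Koszul sign rule, give $V[-1]$
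the sign opposite to that of $V$. Then $M_k(V[-1])=M_k(V)[-k]$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (1) follows from Lemmas \ref{key} and \ref{poincare}. Parts (2) and (4) hold
because the identifications $\Phi(V^{\otimes k})=\Phi(V)^{\otimes k}$ and
$V[-1]^{\otimes k}=V^{\otimes k}[-k]$ are $G_k$-equivariant. For (3), note that
$\bar q=q^{-1}$ for $q\in Q$, so that $\gamma\in G_k$ acts on $(V^\vee)^{\otimes k}$
by the transpose of $\gamma^{-1}$. As $p_k$ is fixed by $\gamma\mapsto\gamma^{-1}$,
it acts there by its own transpose.
\end{proof}

By (1), the $M_k(V)$ coincide with the objects of \cite[Definition 6.5]{MS2} whenever
the latter are defined.

\section{Realizations}\label{S real}

\subsection{Linear algebra for representations of $B^\times$}

Let the algebraic group $B^\times$ act on $B$ by left multiplication. With
$\theta(b)x:=x\bar b$, this is an alternating quaternionic object of
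$\mathrm{Rep}(B^\times)$.

\begin{lemma}\label{linear}
Let $F$ be a field with $B\otimes F\simeq\End(U)$, where $U=F^2$. As a representation
of $\GL(U)$, the space $M_k(B)\otimes F$ is isomorphic to $\Sym^kU$ for $k$ even and
to $(\Sym^kU)^{\oplus2}$ for $k$ odd.
\end{lemma}

\begin{proof}
We have $B\otimes F=U\otimes W$, where $\GL(U)$ acts on the first factor and $\theta$
identifies $B\otimes F$ with $\End(W)$. By the description of $e_N$, we get
$X_-=\Sym^2U\otimes\wedge^2W$. For $n=\lfloor k/2\rfloor$, the invariants of $H_k$ in
$U^{\otimes k}\otimes W^{\otimes k}$ are therefore
\[
\Sym^n(\Sym^2U)\otimes W_k,\qquad
W_k:=(\wedge^2W)^{\otimes n}\otimes W^{\otimes(k-2n)} .
\]
The dimension of $W_k$ is $1$ for $k$ even and $2$ for $k$ odd. So it suffices to
show that $M_k$ is the subspace $\Sym^kU\otimes W_k$. This is clear for $k\le2$.

Let $k=3$ (resp.\ $k=4$). The map $f_k$ is a restriction of the wedge product, so it
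is equivariant under $\GL(U)\times\GL(W)$. By the Clebsch--Gordan formula, its source
is the sum of two irreducible representations: $\Sym^kU\otimes W_k$, of dimension $8$
(resp.\ $5$), and one of dimension $4$ (resp.\ $1$). The target has dimension $4$
(resp.\ $1$), so the first summand is killed. It remains to see that $f_k\ne0$. For
bases $u_1,u_2$ of $U$ and $w_1,w_2$ of $W$, the elements
$x_a:=(u_a\otimes w_1)\wedge(u_a\otimes w_2)$ lie in $X_-$, and both
$x_1\wedge(u_2\otimes w_1)$ and $x_1\wedge x_2$ are nonzero.

In general $f_k$ is a restriction of $1\otimes f_m$, with $m\in\{3,4\}$ as in
\S\ref{S quat}. Its kernel thus consists of the elements of $U^{\otimes k}\otimes W_k$
that are invariant under two groups permuting the factors $U$, namely $\Sg_2\wr\Sg_n$
and the group $\Sg_m$ of the last $m$ letters. Any letter $a<k$ can be moved to one
of the last $m$ places by an element of $\Sg_2\wr\Sg_n$ fixing $k$. So the group they
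generate contains every transposition $(a,k)$, and equals $\Sg_k$.
\end{proof}

\subsection{Variations of Hodge structures on the Shimura curve}

Assume now that $B$ is indefinite. Let $K\subset\widehat B^\times$ be an open compact
subgroup, small enough for the Shimura curve $S_K$ to be a fine moduli space. Let
$\pi:A_K\to S_K$ be the universal abelian surface, on which $B$ acts from the right
up to isogeny. Put
$\mathcal P:=\{J\in B\otimes\mathbb R:J^2=-1\}\simeq\C-\mathbb R$.

Given $s\in S_K(\C)$, choose an isomorphism of right $B$-modules
$\alpha:H_1(A_{K,s},\Q)\to B$. It turns the complex structure of
$H_1(A_{K,s},\mathbb R)$ into left multiplication by some $J\in\mathcal P$, and the
level structure into a class $x\in\widehat B^\times/K$. The classical uniformization
theorem (\cite[\S4]{De1}, \cite[\S8]{Mi}) states that $s\mapsto[J,x]$ is an
isomorphism
\[
S_K(\C)\simeq B^\times\backslash(\mathcal P\times\widehat B^\times/K),
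\]
where $B^\times$ acts freely. A representation $E$ of $B^\times$ gives the local
system
\[
\cL_K(E):=B^\times\backslash(E\times\mathcal P\times\widehat B^\times/K).
\]
It is a variation of Hodge structures, with $a+b\sqrt{-1}\in\C^\times$ acting through
$a+bJ$ on the fibre at $(J,x)$, and $\cL_K$ is a $\Q$-linear $ACU$ tensor functor.

The map sending $v\in H_1(A_{K,s},\Q)$ to $[\alpha(v),J,x]$ does not depend on
$\alpha$. It is a map of local systems, since $\alpha$ can be chosen locally constant
in $s$. By construction it respects the complex structures and the right action of
$B$. Hence
\begin{equation}\label{uniformization}
(R^1\pi_*\Q)^\vee=\cL_K(B).
\end{equation}
The variations considered in \cite[\S7.3]{MS2} are
\[
\cL_{k,K}:=M_k(\cL_K(B))=\cL_K(M_k(B)),
\]
the equality being Proposition \ref{functorial}(2).

\subsection{The motives of modular forms and their realizations}

Relative Chow motives over $S_K$ with rational coefficients form a $\Q$-linear rigid
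pseudo-abelian $ACU$ tensor category \cite{DM}. Sending $f:Y\to S_K$ to
$\bigoplus_jR^jf_*\Q[-j]$ defines a $\Q$-linear $ACU$ tensor functor
$\cH=\bigoplus_j\cH^j[-j]$ from this category to graded variations of Hodge
structures, with the Koszul sign rule. We use three standard properties of the
canonical summand $h^1(A_K)$ of $h(A_K)$ (see also \cite[\S\S2--3]{An}):
\begin{itemize}
\item its image under $\cH$ is $R^1\pi_*\Q[-1]$, by \cite{DM};
\item $\vee^4h^1(A_K)\simeq\mathbb I(-2)$, which is invertible, by \cite{Ku};
\item pull-back by endomorphisms of $A_K$ is additive on it, by
\cite[Proposition 2.2.1]{Ki}.
\end{itemize}
The last property makes $h^1(A_K)$ a quaternionic object, which we take to be
symmetric. In \cite{MS2} the realization is normalized by dualizing each cohomology
sheaf, so we put $R(M):=\bigoplus_j\cH^j(M)^\vee[-j]$. A complex with a single nonzero
cohomology object is determined by that object, so the next statement may equally be
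read in the derived category.

\begin{theorem}[{\cite[Theorem 7.8]{MS2}}]\label{main}
For $k\ge1$ let $M_{k,K}:=p_k\,h^1(A_K)^{\otimes k}$. Then $M_{2n,K}$ is the kernel
of $\Delta^n_-$ for $n\ge2$, $M_{2n+1,K}$ is the kernel of $\partial^n_-$ for
$n\ge1$, and for every $k\ge1$
\[
R(M_{k,K})=\cL_{k,K}[-k].
\]
\end{theorem}

\begin{proof}
The assertions on kernels are Proposition \ref{functorial}(1). By
\eqref{uniformization} and parts (2), (4) and (3) of the same proposition,
\[
\cH(M_{k,K})=M_k\bigl(\cL_K(B)^\vee[-1]\bigr)=M_k\bigl(\cL_K(B)^\vee\bigr)[-k]
=\cL_{k,K}^\vee[-k].\qedhere
\]
\end{proof}

In this normalization, the Betti realization of a motive $M$ viewed over $\Q$ is
$H^j(M)=H^j(S_K(\C),R(M))$.

\begin{corollary}\label{betti}
For $k\ge1$ we have $H^{k+1}(M_{k,K})=H^1(S_K(\C),\cL_{k,K})$, and $H^j(M_{k,K})=0$
for $j\ne k+1$. If $B$ is a division algebra and $\mathcal S_{k+2}(K)$ is the space
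of modular forms of weight $k+2$ and level $K$ on $B$, then
$H^{k+1}(M_{k,K})\otimes\C$ is isomorphic to one copy of
$\mathcal S_{k+2}(K)\oplus\overline{\mathcal S_{k+2}(K)}$ for $k$ even, and to two
copies for $k$ odd.
\end{corollary}

\begin{proof}
By the theorem, $H^j(M_{k,K})=H^{j-k}(S_K(\C),\cL_{k,K})$. Each component of $S_K(\C)$
is the quotient of the upper half plane by a lattice
$\Gamma\subset\mathrm{SL}_2(\mathbb R)$ acting freely. By Lemma \ref{linear}, the
local system $\cL_{k,K}\otimes\C$ is given there by one or two copies of
$\Sym^k\C^2$. As $\Gamma$ is Zariski dense in $\mathrm{SL}_2$, this representation
has no invariants and no coinvariants, so $H^0$ and $H^2$ vanish. If $B$ is a
division algebra then $\Gamma$ is cocompact, and the Eichler--Shimura isomorphism
\cite[Ch.~8]{Sh} reads $H^1(\Gamma,\Sym^k\C^2)\simeq
\mathcal S_{k+2}(\Gamma)\oplus\overline{\mathcal S_{k+2}(\Gamma)}$.
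\end{proof}

\subsection{Closing remarks}

A polarization gives $\cL_{k,K}^\vee\simeq\cL_{k,K}(-k)$, so using $\cH$ in place of
$R$ only changes the above results by a Tate twist. Pull-back along $S_{K'}\to S_K$
is a tensor functor, and $B$-linear isogenies commute with the action of $G_k$. Hence
the Hecke correspondences commute with $p_k$ and act on $M_{k,K}$, viewed over $\Q$,
compatibly with their action on cohomology. Finally, $p_k$ does not depend on the
realization. The proof of Theorem \ref{main} therefore computes any other realization
of $M_{k,K}$ from that of $h^1(A_K)$.

\begin{thebibliography}{MS2}

\bibitem[An]{An} G.~Ancona, \emph{D\'ecomposition de motifs ab\'eliens}, Manuscripta
Math. \textbf{146} (2015); arXiv:1305.2874.

\bibitem[Be]{Be} A.~Besser, \emph{CM cycles over Shimura curves}, J. Algebraic Geom.
\textbf{4} (1995).

\bibitem[De1]{De1} P.~Deligne, \emph{Travaux de Shimura}, S\'eminaire Bourbaki,
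exp.~389, Lecture Notes in Math. \textbf{244}, Springer, 1971.

\bibitem[De2]{De2} P.~Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck
Festschrift, Vol.~II, Birkh\"auser, 1990.

\bibitem[De3]{De3} P.~Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J.
\textbf{2} (2002).

\bibitem[DM]{DM} C.~Deninger and J.~Murre, \emph{Motivic decomposition of abelian
schemes and the Fourier transform}, J. Reine Angew. Math. \textbf{422} (1991).

\bibitem[IS]{IS} A.~Iovita and M.~Spiess, \emph{Derivatives of $p$-adic
$L$-functions, Heegner cycles and monodromy modules attached to modular forms},
Invent. Math. \textbf{154} (2003).

\bibitem[JL]{JL} B.~Jordan and R.~Livn\'e, \emph{Integral Hodge theory and
congruences between modular forms}, Duke Math. J. \textbf{80} (1995).

\bibitem[Ki]{Ki} G.~Kings, \emph{Higher regulators, Hilbert modular surfaces, and
special values of $L$-functions}, Duke Math. J. \textbf{92} (1998).

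\bibitem[Ku]{Ku} K.~K\"unnemann, \emph{On the Chow motive of an abelian scheme},
Motives, Proc. Sympos. Pure Math. \textbf{55}, Part~1, Amer. Math. Soc., 1994.

\bibitem[MS1]{MS1} M.~Masdeu and M.~A.~Seveso, \emph{Poincar\'e duality isomorphisms
in tensor categories}, arXiv:1409.1895.

\bibitem[MS2]{MS2} M.~Masdeu and M.~A.~Seveso, \emph{Dirac operators in tensor
categories and the motive of quaternionic modular forms}, arXiv:1409.1949.

\bibitem[Mi]{Mi} J.~S.~Milne, \emph{Introduction to Shimura varieties}, Harmonic
analysis, the trace formula, and Shimura varieties, Clay Math. Proc. \textbf{4},
Amer. Math. Soc., 2005.

\bibitem[Mo]{Mo} B.~Moonen, \emph{On the Chow motive of an abelian scheme with
non-trivial endomorphisms}, J. Reine Angew. Math. \textbf{711} (2016).

\bibitem[Sc]{Sc} A.~J.~Scholl, \emph{Motives for modular forms}, Invent. Math.
\textbf{100} (1990).

\bibitem[Sh]{Sh} G.~Shimura, \emph{Introduction to the arithmetic theory of
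automorphic functions}, Princeton University Press, 1971.

\end{thebibliography}
\end{document}
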